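# The continuum quantum ferromagnet in one dimension: exact scaling function and the limit of its universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the free energy scaling function of the one-dimensional continuum quantum ferromagnet to all orders in the spin wave expansion. The whole series follows from a single nonlinear equation, and its three- and four-loop terms are given in closed form. For every spin $s$ we construct stable chains whose magnon amplitudes match those of the continuum theory to any desired order, and we obtain their free energy at all temperatures $T$ from the Bethe ansatz. In the limit of perfect matching, different spins agree up to terms of size $\exp(-c/T^{1/3})$, uniformly in the field, and the exponent $1/3$ is sharp. At high $T$ they differ at leading order. The quantum critical regime is therefore not universal, even with every irrelevant coupling at its fixed point value.

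---

Nearly ideal ferromagnetic chains occur in organic crystals [1], and their magnon bound states have been imaged in optical lattices [2]. Read and Sachdev [3] proposed that the thermodynamics of all such systems is governed by one scaling function, that of the continuum quantum ferromagnet (CQFM). In this paper we compute that function in dimension $d=1$, for the physical symmetry $SU(2)$, and find how far its universality extends.

The CQFM describes a unit vector $\vec n$ with Lagrangian density

$$
iM_0\vec A(\vec n)\cdot\partial_\tau\vec n+\tfrac12\rho_s(\nabla\vec n)^2-M_0Hn_z .\tag{1}
$$

Here $M_0$ is the saturation magnetization, $\rho_s$ the stiffness, $H$ the field and $\vec A$ a monopole potential. We set $k_B=\hbar=1$. For $d<2$ all higher-gradient couplings are irrelevant and flow to fixed point values. Ref. [3] argued that a system tuned to those values has, at every temperature, the free energy density

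$$
F=TM_0\,\Phi_F(r,h),\qquad r=\rho_sM_0/T,\quad h=H/T\qquad(d=1),\tag{2}
$$

with $\Phi_F$ independent of the microscopic spin. The magnetization is $M_0\Phi_M$, where $\Phi_M=-\partial_h\Phi_F$. The function was meant to cover three regimes: quantum activated (QA), $h>1$; renormalized classical (RC), $h<1<r$; and quantum critical (QC), $r,h<1$.

Apart from large $N$ approximations [3], only limits of $\Phi_F$ are known. As $r\to\infty$ at fixed $rh$ it is given by a quantum rotor [4,5]. The leading zero-field term has been proved for Heisenberg chains [6]. At fixed $h$, Hofmann [7] reached three loops, where the magnon interaction first appears, and evaluated that term numerically. Exact thermodynamics is available for the noncompact $SU(1,1)$ version of (1) [8], which has no magnon bound states.

We use two inputs from the theory of integrable systems and derive everything else. The first is the Bethe ansatz for (1) [9,10]. On a ring of length $V$, magnons with rapidities $u_j$, momenta $k$ and energies $\omega$ obey

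$$
e^{ik(u_j)V}=\prod_{l\ne j}\frac{u_j-u_l+i}{u_j-u_l-i},\qquad k=\frac{2M_0}{u},\qquad \omega=H+\frac{4\rho_sM_0}{u^2}.\tag{3}
$$

Klose and Zarembo [10] obtained the two-body amplitude by summing all diagrams. They assumed factorization, which has been checked at lowest order [11]. No cutoff appears in (3). Accordingly, we say that the irrelevant couplings of a chain have their fixed point values when its dispersion and scattering amplitudes agree with (3) order by order in the momenta.

Equation (3) cannot be inserted directly into a partition function. The bound pair $u=\pm i/2$ has exchange energy $-32\rho_sM_0$, an instability noted in Ref. [10]. We therefore look for stable chains with the same amplitudes at small momenta.

Consider the integrable chain of spin $s$ [12], with spacing $s/M_0$. Give its sites real inhomogeneities $\theta_j$, repeated with period $p$, whose distribution $w(\theta)$ is even. Let $\mathcal H_\alpha$ be the Hermitian logarithmic derivative of the transfer matrix at spectral parameter $\theta_\alpha$ [13], and take

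$$
\mathcal H=\frac{2\rho_sM_0}{sp}\sum_{\alpha=1}^p\mathcal H_\alpha-HS^z .
$$

The $R$ matrix is unitary for real argument and is a permutation at zero. Hence $\mathcal H_\alpha$ has one term for each site $j$, namely

$$
\sum_{J=0}^{2s-1}\ \sum_{l=J+1}^{2s}\frac{2l}{l^2+(\theta_\alpha-\theta_j)^2}\,\Pi_J
$$

conjugated by an $SU(2)$-invariant unitary on at most $p$ adjacent sites. Here $\Pi_J$ projects two spins onto total spin $J$. The exchange energy thus has finite range, is nonnegative, and vanishes on the polarized state. Its norm per site is bounded independently of $p$.

The Bethe equations of this chain have the scattering factor of (3), with

$$
\frac{dk}{du}=-2\pi M_0\kappa_1,\qquad \omega=H+4\pi\rho_sM_0\,\kappa_1,\qquad \kappa_1(u)=\frac1\pi\int\frac{w(\theta)\,d\theta}{(u-\theta)^2+s^2}.\tag{4}
$$

For $w=\delta(\theta)$, the formal continuum limit $s\to0$ at fixed $M_0$ gives back (3).

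Our second input is the standard thermodynamic Bethe ansatz (TBA) for these chains [12–14]. Let $D=|\partial_u|/2$ be multiplication by $|\nu|/2$ in Fourier space. For $n,m\ge1$ define

$$
\mathsf A_{nm}=\coth D\,\big(e^{-|n-m|D}-e^{-(n+m)D}\big),\qquad \kappa_n=\mathsf A_{n,2s}\,\sigma,\qquad \sigma=(2s\cosh D)^{-1}w .
$$

Then $\Phi=F/TM_0$ is given by

$$
L_n=\ln\!\big[1+e^{-nh-4\pi r\kappa_n-((\mathsf A-1)L)_n}\big],\qquad \Phi=-h-\sum_{n\ge1}\int\kappa_nL_n\,du .\tag{5}
$$

We take $h>0$; the value at $h=0$ follows by continuity. Below, $c$ and $C$ denote positive constants. Our results are as follows.

(*i*) *Lattice realization.* For every $s$ and $K$ there is a periodic chain whose amplitudes agree with (3) up to relative corrections $O(k^{2K+2})$. As $K\to\infty$, its free energy converges at every $r$ and $h$ to the function $\Phi^{(s)}$ obtained from (5) with

$$
w_s(\theta)=\frac{\pi}{4s}\operatorname{sech}^2\frac{\pi\theta}{2s},\qquad \kappa_1(u)=\frac1{\pi u^2}-\frac{\pi}{4s^2\sinh^2(\pi u/2s)}.\tag{6}
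$$

In this limit every irrelevant coupling has its fixed point value.

(*ii*) *Exact series.* All the $\Phi^{(s)}$ have the same asymptotic expansion in $r^{-1/2}$, uniformly for $h\ge h_0>0$. This is the spin wave series of the CQFM. To all orders it is

$$
\boxed{\ \Phi_F\sim-h-\frac1\pi\int\frac{du}{u^2}\,\mathcal L(u),\qquad e^{\mathcal L}=1+\exp\!\Big(-h-\frac{4r}{u^2}+e^{|\partial_u|}\mathcal L\Big),\ }\tag{7}
$$

where the second equation is solved by iteration at fixed $u/\sqrt r$. Through four loops,

$$
\Phi_F=-h-\frac{\mathrm{Li}_{3/2}(e^{-h})}{2\sqrt{\pi}\,r^{1/2}}-\frac{\mathrm{Li}_{1/2}(e^{-h})-\mathrm{Li}_{5/2}(e^{-h})}{64\sqrt\pi\,r^{3/2}}-\frac{\Sigma(h)}{128\pi r^2}+O(r^{-5/2}),\tag{8}
$$

$$
\Sigma(h)=\sum_{j,l\ge1}\frac{e^{-(j+l)h}}{\sqrt{jl}}\left[\frac1{jl}+\frac{(j-l)^2(j^2+10jl+l^2)}{(j+l)^4}\right].
$$

(*iii*) *Range of universality.* For $s\ne s'$ and large $r$,

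$$
e^{-Cr^{1/3}}\le\sup_{h\ge0}\big|\Phi^{(s)}(r,h)-\Phi^{(s')}(r,h)\big|\le e^{-cr^{1/3}},\tag{9}
$$

with $c,C$ depending only on the spins. So (5) and (6) give the scaling function to this accuracy throughout the QA and RC regimes at large $r$. For small $r$, however,

$$
\Phi^{(s)}=-\frac1s\ln\frac{\sinh[(s+\frac12)h]}{\sinh(h/2)}+O(r).\tag{10}
$$

Deep in the QC regime, $\Phi_M\simeq(s+1)h/3$. This contradicts the spin independence asserted in (2).

We now derive these statements.

(*a*) *An error bound for the TBA.* Write $\|\cdot\|$ for the supremum over $u$. The operator $\mathsf A_{nm}$ is a sum of $2\min(n,m)$ Poisson kernels $e^{-jD}$ with $0\le j\le n+m$, and $\mathsf A-1$ preserves positivity. Also $\mathsf A=1+\mathsf N\mathsf A$, where

$$
(\mathsf NX)_n=(2\cosh D)^{-1}(X_{n-1}+X_{n+1}),\qquad X_0=0 .
$$

The kernel of $(2\cosh D)^{-1}$ is positive with integral $1/2$. In particular $\sigma\ge0$ and $\int\sigma=1/2s$.

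The right side of the first equation in (5) maps the convex set $0\le L_n\le e^{-nh}$ continuously into an equicontinuous subset of itself. The Schauder–Tychonoff theorem therefore gives a solution, and it obeys $L_n\le e^{-nh-4\pi r\kappa_n}$.

Let $\tilde L$ be any trial sequence with $\sum_n\|\tilde L_n\|<\infty$. Let $R_n$ be the left side minus the right side of the first equation in (5), evaluated at $\tilde L$. We claim that

$$
\Big|\Phi+h+\sum_n\int\kappa_n\tilde L_n\,du\Big|\le2\sum_n\|R_n\| .\tag{11}
$$

To see this, put $X=\mathsf A(L-\tilde L)$. The mean value theorem gives $L-\tilde L=-\vartheta\,\mathsf NX-R$, with $0<\vartheta_n(u)<1$. Thus $X=(1-\vartheta)\mathsf NX-R$, and

$$
\|X_n\|\le\tfrac12\big(\|X_{n-1}\|+\|X_{n+1}\|\big)+\|R_n\| .
$$

The sequence $\|X_n\|-2\sum_m\min(n,m)\|R_m\|$ is then convex. It vanishes at $n=0$ and is $o(n)$, so it is nonpositive. This shows that the solution of (5) is unique. Since the left side of (11) is $|\int\sigma X_{2s}|$, it also proves (11). The constant in (11) does not depend on $r$ or $h$.

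(*b*) *Tuning the couplings.* The Fourier transform of $w_s$ is $s\nu/\sinh s\nu$. That of $\kappa_1$ is therefore $\nu\coth s\nu-|\nu|$, which gives (6). By (4), $k$ and $\omega$ then differ from (3) only by terms exponentially small in $|u|$.

For general $w$, the coefficient of $u^{-2j-2}$ in $\kappa_1$ depends only on the moments of $w$ up to order $2j$. Seymour and Zaslavsky [15] proved that, for a probability measure of full support on a path-connected space, the means of finitely many continuous integrable functions can be reproduced by an equal-weight average over a finite set. Apply this to $\theta^2,\dots,\theta^{2K}$ on $\theta>0$, and reflect the set. The result is a periodic chain with

$$
\kappa_1=\frac1{\pi u^2}+O(u^{-2K-4}).
$$

For $K=1$, two sites with $\theta=\pm s/\sqrt3$ suffice.

The distribution $w_s$ has exponential tails, so its moments determine it. The periodic distributions therefore converge weakly to $w_s$ as $K\to\infty$. Then $\sigma$ converges uniformly and in $L^1$, and so do the $\kappa_n$, uniformly in $n$. Use the solution for $w_s$ as the trial sequence in (11). The residual obeys $\|R_n\|\le4\pi re^{-nh}\|\delta\kappa_n\|$, where $\delta\kappa_n$ is the change in $\kappa_n$. The free energies therefore converge, which proves (*i*).

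(*c*) *Comparison of different spins.* The exchange energy per site is bounded independently of $K$. Each of these chains thus differs from free spins by $O(r)$ in $\Phi$, uniformly in $K$. This is (10), and it does not use the TBA.

For $w=w_s$, the Fourier transform of $\kappa_n$ is

$$
\frac{\nu\,e^{-n|\nu|/2}}{\sinh(\nu/2)}-\frac{\nu}{\sinh(\nu/2)}\,\frac{\sinh[(s-n/2)\nu]}{\sinh s\nu},
$$

where the second term is present only for $n<2s$. The first term does not depend on $s$. The second is analytic and exponentially decaying in a strip about the real axis.

Take $s<s'$. It follows that $\delta\kappa_n=\kappa_n^{(s)}-\kappa_n^{(s')}$ vanishes for $n\ge2s'$ and is $O(e^{-c|u|})$ for the remaining $n$. For those $n$, both $\kappa_n$ exceed $c/(1+u^2)$.

Use $\tilde L=L^{(s')}$ as the trial sequence for spin $s$. Since $(\mathsf A-1)\tilde L\ge0$, for $r\ge1$ we have

$$
|R_n(u)|+|\delta\kappa_n(u)|\,\tilde L_n(u)\le Cr\exp\Big(-c|u|-\frac{cr}{1+u^2}\Big)
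$$

when $n<2s'$, and the left side vanishes otherwise. The supremum and the integral of the right side are both $O(e^{-cr^{1/3}})$, after decreasing $c$. Equation (11) gives the upper bound in (9).

For the lower bound, (5) implies, for $h\ge1$ and uniformly in $r$,

$$
\Phi^{(s)}=-h-e^{-h}I_s+O(e^{-2h}),\qquad I_s=\int\kappa_1e^{-4\pi r\kappa_1}\,du .
$$

By (6), $\kappa_1(u)$ decreases with $s$. The function $\kappa e^{-4\pi r\kappa}$ decreases for $\kappa>1/4\pi r$. The integrand of $I_{s'}-I_s$ is therefore nonnegative outside a region $|u|>c\sqrt r$, which contributes $O(e^{-c\sqrt r})$.

On the interval $r^{1/3}<u<2r^{1/3}$, that integrand is at least $\delta\kappa_1e^{-4r/u^2}$. Hence $I_{s'}-I_s\ge e^{-C_1r^{1/3}}$ for some $C_1$ and all large $r$. Choosing $h=2C_1r^{1/3}$ completes the proof of (*iii*).

(*d*) *Summing the bound states.* We prove a more general form of (7). Let $w$ be any even distribution with exponential tails or compact support. Let $\kappa$ be the large-$u$ series of $\kappa_1$, and put $\zeta=e^{-h-4\pi r\kappa}$. Then

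$$
\Phi\sim-h-\int\kappa\,\mathcal L\,du,\qquad e^{\mathcal L}=1+\zeta\exp(e^{2D}\mathcal L).\tag{12}
$$

For $w=w_s$ we have $\kappa=1/\pi u^2$, and this is (7). The method adapts the Wronskian solution of the Hirota equation [16], and the form of (12) is related to the bosonic version of the Yang–Yang equation [17].

Set

$$
g=\frac1{2\sqrt r},\qquad x=gu,\qquad q=\frac1x,\qquad z=e^{-h-q^2},
$$

so that $2D=g\Lambda$ with $\Lambda=|\partial_x|$. We work with formal series in $g$ whose coefficients are smooth both in $x$ and in $q$. The operators $\partial_x=-q^2\partial_q$ and $\Lambda=q^2|\partial_q|$ preserve this class.

The second equation in (12) has a unique solution $\mathcal L=\sum_jg^j\mathcal L_j$. Indeed $\mathcal L_0=-\ln(1-z)$, and at order $g^j$ the unknown $\mathcal L_j$ appears with coefficient $(1-z)e^{\mathcal L_0}=1$. Every $\mathcal L_j$ vanishes to infinite order at $x=0$.

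Split $\mathcal L=\mathcal L_++\mathcal L_-$ into parts analytic in the upper and lower half-planes, and put $Q_\pm=e^{\mathcal L_\pm}$. Write $f^{[j]}$ for the Taylor series of $f(u+ij/2)$. Then $e^{-jD}\mathcal L_\pm=\mathcal L_\pm^{[\pm j]}$. Define

$$
\zeta_n=\prod_{l=1}^n\zeta^{[n+1-2l]},\qquad W_n=Q_+^{[n]}Q_-^{[-n]}-\zeta_{n+1}\,Q_+^{[-n-2]}Q_-^{[n+2]} .
$$

The large-$u$ series of $\kappa_n$ is $\sum_{l=1}^n\kappa^{[n+1-2l]}=(\sinh nD/\sinh D)\kappa$. So $\zeta_n$ is the expansion of $e^{-nh-4\pi r\kappa_n}$.

The second equation in (12) says exactly that $W_0=1$. Multiplying out, with $\zeta_{n+1}^{[\pm1]}=\zeta_n\zeta^{[\pm(n+1)]}$ and $\zeta_{n+2}=\zeta_n\zeta^{[n+1]}\zeta^{[-n-1]}$, gives

$$
W_n^{[1]}W_n^{[-1]}-W_{n+1}W_{n-1}=\zeta_nW_0^{[n+1]}W_0^{[-n-1]}=\zeta_n .
$$

With $\ell_n=\ln W_n$ we may therefore define

$$
L_n^{\rm f}=2\cosh D\,\ell_n-\ell_{n+1}-\ell_{n-1}=\ln\big(1+\zeta_ne^{-\ell_{n+1}-\ell_{n-1}}\big).\tag{13}
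$$

Each coefficient of $\zeta_n$ is $z^n$ times a polynomial in $n$ and $q$. Consequently each coefficient of $L_n^{\rm f}$ and of $\ell_n-e^{-nD}\mathcal L$, and each of its derivatives, is bounded by $e^{-nh}$ times a power of $n$.

Summation by parts, using $\ell_0=0$, gives for $N\ge n$

$$
\sum_{m\le N}\mathsf A_{nm}L_m^{\rm f}=2\cosh D\,\ell_n+\mathsf A_{nN}\big(e^{-D}\ell_N-\ell_{N+1}\big).
$$

The last term tends to zero, coefficient by coefficient. Thus $((\mathsf A-1)L^{\rm f})_n=\ell_{n+1}+\ell_{n-1}$, and (13) is a formal solution of (5). In the same way,

$$
\sum_n\frac{\sinh nD}{\sinh D}L_n^{\rm f}=\lim_{N\to\infty}\frac{\sinh[(N+1)D]\,\ell_N-\sinh(ND)\,\ell_{N+1}}{\sinh D}=\mathcal L .
$$

Integration by parts now gives $\sum_n\int\kappa_nL_n^{\rm f}=\int\kappa\mathcal L$ as formal series.

It remains to show that this series is asymptotic. Let $\tilde L$ be $L^{\rm f}$ truncated after order $g^M$. Poisson kernels are contractions in the supremum norm. Taylor's theorem therefore shows that $((\mathsf A-1)\tilde L)_n$ differs from its truncated series by $g^{M+1}$ times at most a power of $n$. It is also bounded below by $-Cg$, because the leading coefficients of $\tilde L$ are nonnegative. We distinguish two regions.

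First suppose that $n>g^{-1/4}$ or $|x|<g^{1/4}$. Both terms of $R_n$ are then smaller than $e^{-nh/2}$ times any power of $g$. For large $n$ this follows from the factor $e^{-nh}$. For small $|x|$ it follows from $\kappa_n\ge c/(n^2+u^2)$ and the vanishing of the coefficients at $x=0$.

In the remaining region $n/|u|\le g^{1/2}$, so the large-$u$ expansion of $\kappa_n$ applies. Its first correction changes the exponent in (5) by $O(nq^2n^2/u^2)=O(g^{1/4})$. We may therefore Taylor expand the logarithm, with powers of $q$ absorbed by $e^{-nq^2}$. All terms through $g^M$ cancel by (13), leaving $R_n=O(g^{M+1}e^{-nh/2})$.

The same division of regions justifies expanding $\int\kappa_n\tilde L_n$. All these bounds are uniform for $h\ge h_0$, and $M$ is arbitrary. Equation (11) now proves (12).

(*e*) *The first coefficients.* With $\Gamma=e^{g\Lambda}-1$, the equation in (7) reads $\mathcal L=-\ln(1-ze^{\Gamma\mathcal L})$. Its solution makes stationary the functional

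$$
\mathcal Y=\int dx\,\Big[\mathrm{Li}_2(ze^{\Gamma\mathcal L})-\mathrm{Li}_2(z)-\tfrac12\mathcal L\,\Gamma\mathcal L\Big]=\sum_{j\ge1}g^j\mathcal Y_j .
$$

Replace $q^2$ by $\lambda q^2$ in $z$. Stationarity gives $\partial_\lambda\mathcal Y=-\int(\mathcal L-\mathcal L_0)\,dq$, while rescaling $x$ gives $\mathcal Y_j\propto\lambda^{(1-j)/2}$. Hence

$$
\Phi_F\sim-h-\frac{g}{\sqrt\pi}\mathrm{Li}_{3/2}(e^{-h})-\frac1{2\pi}\sum_{j\ge2}(j-1)g^{j+1}\mathcal Y_j .\tag{14}
$$

In particular there is no two-loop term.

Put $B=\mathcal L_0'$, $E=\Lambda\mathcal L_0$ and $b=x^3/2$, with primes denoting $\partial_x$. The Bose function $f=z/(1-z)$ satisfies $f=bB$ and $f(1+f)=bf'$. Expanding $\mathcal Y$ gives

$$
\mathcal Y_2=\int dx\,\big[\tfrac14B^2+\tfrac12bBE^2\big],
$$

$$
\mathcal Y_3=\int dx\,\big[-\tfrac1{12}EB'-\tfrac12bBEB'+\tfrac12bBE\,\Lambda(bBE)+\tfrac16b(bB)'E^3\big].
$$

The combination $B+iE$ is analytic in the upper half-plane and decays as $x^{-2}$. Therefore

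$$
\int b(B+iE)^3dx=\int bb'(B+iE)^4dx=0,\qquad \Lambda(bBE)=\tfrac12\big[b(E^2-B^2)\big]' .
$$

These identities and integration by parts remove all higher powers of $E$:

$$
\mathcal Y_2=\int dx\,\big[\tfrac14B^2+\tfrac16bB^3\big]=\tfrac13\sum_{j\ge1}(j^2-1)\int q^4z^j\,dq ,
$$

$$
\begin{aligned}
\mathcal Y_3&=-\int dx\,E\,\big[\tfrac1{12}B'+\tfrac14b(B^2)'+\tfrac16b(bB^3)'\big]\\
&=-\sum_{j\ge1}\int dq\,\big[\tfrac13j^3q^6-(j^2-\tfrac12)q^4\big]\,z^j\,|\partial_q|\mathcal L_0 .
\end{aligned}
$$

The first is $\frac14\sqrt\pi\,[\mathrm{Li}_{1/2}(e^{-h})-\mathrm{Li}_{5/2}(e^{-h})]$. In the second, insert $\mathcal L_0=\sum_lz^l/l$ and use

$$
\int e^{-jq^2}|\partial_q|e^{-lq^2}\,dq=\frac{2\sqrt{jl}}{j+l},
$$

generating the powers of $q^2$ by $-\partial_j$. Symmetrizing in $j$ and $l$ gives $\mathcal Y_3=\Sigma/8$. Equation (14) then yields (8), which completes (*ii*).

Two earlier calculations, neither of which uses the Bethe ansatz, test (8). As $h\to0$ we have $\mathrm{Li}_{1/2}(e^{-h})\simeq\sqrt{\pi/h}$ and $\Sigma\simeq3\pi/4h$. With $y=rh$, the most singular terms of (8) give

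$$
\Phi_M\simeq1-\tfrac12y^{-1/2}-\tfrac1{128}y^{-3/2}-\tfrac3{512}y^{-2}.
$$

These are the rotor coefficients of Takahashi, Nakamura and Sachdev [5]. Equation (8) also identifies the numerically computed three-loop function of Ref. [7] as

$$
i(h)=\frac{\mathrm{Li}_{1/2}(e^{-h})-\mathrm{Li}_{5/2}(e^{-h})}{32\sqrt\pi}.
$$

Its $e^{-2h}$ coefficient is $3\sqrt2/(256\sqrt\pi)$. The same coefficient of the Feynman integral in Ref. [7] reduces, after a Gaussian integration, to $(3\sqrt{2\pi}/256\pi^2)\int_0^1[\tau(1-\tau)]^{-1/2}d\tau$, which agrees.

We close with some consequences and limitations. The case $s=1/2$ has one spin per length $1/2M_0$, the counting anticipated in Ref. [3], so $\Phi^{(1/2)}$ is a concrete realization of the CQFM at all temperatures. Fixing this Hilbert space does not restore uniqueness, however. One can group the spins in sets of $2s$, apply the spin-$s$ Hamiltonian to groups of maximal total spin, and charge an energy $\Delta$ for every other group. The amplitudes below $\Delta$ are unchanged, and the spin-$s$ free energy is recovered as $\Delta\to\infty$. The two large $N$ theories of Ref. [3] reduce at $\rho_s=0$ to Brillouin functions of spin $1/2$ and spin $1$. By (10), in $d=1$ both behaviors occur exactly, with the same fixed point.

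Real chains are not tuned. Equation (12) covers the nearest-neighbor spin-$1/2$ Heisenberg ferromagnet, for which $\kappa=1/[\pi(u^2+\frac14)]$, and gives its complete low $T$ expansion at fixed $h$. That expansion first departs from (8) at order $r^{-3/2}$. A chain tuned to order $K$ departs no earlier than order $r^{-K-3/2}$.

The series (7) is not uniform as $h\to0$; there one must use (5) and (6). The upper bound in (9) has been established only among the integrable chains constructed here, although these suffice to rule out a universal QC regime. We make no claim about $d=2$, where Ref. [3] already found logarithmic violations of universality.

---

[1] M. Takahashi *et al.*, Phys. Rev. Lett. **67**, 746 (1991).

[2] T. Fukuhara *et al.*, Nature **502**, 76 (2013).

[3] N. Read and S. Sachdev, Phys. Rev. Lett. **75**, 3509 (1995).

[4] H. Nakamura and M. Takahashi, J. Phys. Soc. Jpn. **63**, 2563 (1994).

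[5] M. Takahashi, H. Nakamura and S. Sachdev, arXiv:cond-mat/9602114, Eq. (8).

[6] M. Napiórkowski and R. Seiringer, arXiv:1912.01967.

[7] C. P. Hofmann, arXiv:1306.0600, Eqs. (3.15), (4.8) and (4.9).

[8] A. Melikyan and A. Pinzul, arXiv:1001.5450.

[9] E. K. Sklyanin, Lett. Math. Phys. **15**, 357 (1988).

[10] T. Klose and K. Zarembo, arXiv:hep-th/0603039, Sec. 3.

[11] A. Melikyan, A. Pinzul, V. O. Rivelles and G. Weber, JHEP **10**, 002 (2008).

[12] L. A. Takhtajan, Phys. Lett. A **87**, 479 (1982); H. M. Babujian, Nucl. Phys. B **215**, 317 (1983).

[13] For integrable chains with periodic or distributed inhomogeneities, see H. J. de Vega and F. Woynarovich, J. Phys. A **25**, 4499 (1992); A. Klümper and A. A. Zvyagin, Phys. Rev. Lett. **81**, 4975 (1998); F. H. L. Essler, R. van den Berg and V. Gritsev, arXiv:1802.08827.

[14] M. Takahashi, Prog. Theor. Phys. **46**, 401 (1971); M. Gaudin, Phys. Rev. Lett. **26**, 1301 (1971).

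[15] P. D. Seymour and T. Zaslavsky, Adv. Math. **52**, 213 (1984).

[16] I. Krichever, O. Lipan, P. Wiegmann and A. Zabrodin, Commun. Math. Phys. **188**, 267 (1997); N. Gromov, V. Kazakov and P. Vieira, JHEP **12**, 060 (2009).

[17] M. Wadati, J. Phys. Soc. Jpn. **54**, 3727 (1985).
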